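\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Nested Clubs, Prikry Sequences, and the Stable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Gitman, and M\"uller showed that the model $L[C_1,\ldots,C_n]$ built from suitably nested class clubs is a hyperclass-forcing extension of a truncated iterate of the mouse $m_n^\#$, and used this to find mice in the stable core. We give a short proof of their theorem. All the Prikry sequences are added at once, by Mathias forcing for a single filter, whose genericity criterion we prove in about a page. The argument needs neither the Prikry property nor any theorem on preserving cofinalities or measurability. It also shows that $m_n^\#$ belongs to the stable core whenever it exists.
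\end{abstract}

\maketitle

\section{Introduction}

Friedman \cite{Fri} isolated the \emph{stable core} $\la L[S],\in,S\ra$, an inner model over which the whole universe is class generic. In the formulation of \cite{FGM}, a triple $(k,\alpha,\beta)$ with $k\geq1$ belongs to $S$ when $\alpha$ and $\beta$ are strong limit cardinals, $H_\alpha$ and $H_\beta$ both satisfy $\Sigma_k$-collection, and $H_\alpha\prec_{\Sigma_k}H_\beta$. From $S$ one can define ever thinner class clubs of cardinals, so one way to learn what the stable core contains is to analyze models constructed from such clubs.

Welch \cite{Wel} carried out this analysis for one club. He showed in particular that, given a sharp for a proper class of measurable cardinals, $L[\Card]$ arises from an iterate of that sharp by adding a Prikry sequence to each measurable cardinal. Friedman, Gitman, and M\"uller \cite{FGM} extended the analysis to finitely many clubs. Their theorem is the subject of this article.

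Let's fix the notation needed to state it. A $1$-\emph{measurable} cardinal is a measurable cardinal, and an $(i+1)$-\emph{measurable} cardinal is a measurable limit of $i$-measurable cardinals. In a given model, $D_i$ denotes the collection of cardinals that are $i$-measurable but not $(i+1)$-measurable, and $\p_{D_i}$ is Fuchs's forcing \cite{Fuc} to add a Prikry sequence to each of them. The mouse $m_n^\#$ is the least active mouse whose top critical point is a limit of $n$-measurable cardinals, with $m_0^\#=0^\#$. For a class $C$ of ordinals, $C^*$ is the class of its limit points and $\widehat C=C\setminus C^*$. An uncountable cardinal $\gamma$ is \emph{$\Sigma_1$-stable relative to} classes $A_1,\ldots,A_k$ if
$$\la H_\gamma,\in,A_1,\ldots,A_k\ra\prec_{\Sigma_1}\la V,\in,A_1,\ldots,A_k\ra.$$
For $k=0$ this always holds, by L\'evy's theorem.

\begin{thm}[\cite{FGM}]\label{th:main}
Suppose that $m_n^\#$ exists. Let $C_1\supseteq\cdots\supseteq C_n$ be class clubs of uncountable cardinals such that, for $1<i\leq n$, every element of $C_i$ is $\Sigma_1$-stable relative to $C_1,\ldots,C_{i-1}$. Then $L[C_1,\ldots,C_n]$ is a hyperclass-forcing extension of a truncated iterate of $m_n^\#$. More precisely, $m_n^\#$ has an $\Ord$-length iterate $M$, with largest cardinal $\Ord$, such that:
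\begin{itemize}
\item[(1)] $D_i^M=\widehat{C_i^*}$ for $1\leq i\leq n$.
\item[(2)] $M[C_1,\ldots,C_n]$ is a generic extension of $M$ by $\p_{D_n}\times\cdots\times\p_{D_1}$, and this product is equivalent to the iteration $\p_{D_n}*\cdots*\dot\p_{D_1}$.
\item[(3)] $M[C_1,\ldots,C_n]$ is a model of $\ZFC^-$ in which $\Ord$ is inaccessible and is the largest cardinal, and its truncation at $\Ord$ is $L[C_1,\ldots,C_n]$.
\end{itemize}
\end{thm}

The application to the stable core comes with a small gain, since \cite{FGM} derives the following conclusion from the existence of $m_{n+1}^\#$.

\begin{thm}\label{th:core}
If $m_n^\#$ exists, then it is an element of the stable core.
\end{thm}

The proof of Theorem~\ref{th:main} in \cite{FGM} deals with the sets $D_i$ one after another. It quotes Fuchs's genericity criterion, Welch's verification of that criterion, the Prikry property of $\p_{D_i}$, and the theorems that $\p_{D_i}$ preserves cofinalities and measurability outside $D_i$. The related theorem of Henney-Turner and Welch \cite{HTW}, on models built from classes of regular cardinals, rests on Ben-Neria's criterion \cite{BN} for the Magidor iteration. We use none of these results. We assume only basic facts about mice and class forcing, which are listed in Section~\ref{sec:prelim}.

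Three things make this possible. First, we treat the union of all the Prikry sequences as one set, generic for one forcing whose stems are finite sets of ordinals. Its genericity criterion has a short proof, which ends by adding the largest exceptional point to the stem until no exceptions remain. The equivalence of product and iteration is a corollary. Second, the iteration of the mouse follows a single rule: apply the least measure that is in the wrong place. Third, the iteration maps lift to the generic extensions, and this takes the place of the preservation theorems.

The overall plan is that of \cite{Wel} and \cite{FGM}: move the measurable cardinals onto the $\omega$-limits of the clubs, and recover the measures as tail filters. Welch also reaches $M$ through set-sized iterates, as we do. Theorem~\ref{th:criterion} is a form of the criteria of Mathias \cite{Mat}, Fuchs, and Ben-Neria, so what we offer there is the proof. Ranking stems by their distance from a dense set is a familiar device, going back at least to \cite{BD}. Proposition~\ref{prop:termination} adapts the termination argument for comparison. Versions of Theorem~\ref{th:stages}(2) appear in \cite{Fuc,Wel,HTW}, and a version of the observation $(*)$ that precedes it appears in \cite{BG}.

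\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$, allowing the given clubs in the axiom schemes, and we fix a natural number $n$. The theory $\ZFC^-$ includes collection and the well-ordering principle. The theory $\ZFC^-_I$ adds that there is a largest cardinal $\kappa$, that $\kappa$ is regular, and that each $\alpha<\kappa$ has a power set of size less than $\kappa$. The \emph{truncation} of a model $M\models\ZFC^-_I$ is $V_\kappa^M$. With its subsets from $M$ as classes, it is a Kelley-Morse model. If an extension $M[G]$ by a definable class forcing satisfies $\ZFC^-_I$ with the same largest cardinal, then its truncation is called a \emph{hyperclass-forcing extension} of that of $M$ (see \cite{AF} and \cite[Section 7]{FGM}).

As in \cite{FGM}, we present mice by their total measures, and write $m_n^\#=\la H,\in,\vec U,W\ra$. We use the following standard properties (see \cite{Mit,Zem} for background, and \cite[Section 2]{Wel} for a summary when $n=1$).
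\begin{itemize}
\item[(M1)] $\la H,\in,\vec U\ra$ is a countable transitive model of $\ZFC^-_I$ with a definable set-like well-order. We call its largest cardinal $\kappa$ the \emph{top}. The predicate $\vec U=\{(\lambda,X)\mid X\in U_\lambda\}$ provides a normal measure $U_\lambda$ on each of its measurable cardinals $\lambda$, and $V_\kappa^H=L_\kappa[\vec U]$.
\item[(M2)] $W$ is a weakly amenable normal measure on $\kappa$. All linear iterations by $W$, the $U_\lambda$, and their images are well-founded.
\item[(M3)] In $H$, the top is a limit of $n$-measurable cardinals if $n\geq1$, and, by minimality, there is no $(n+1)$-measurable cardinal.
\item[(M4)] Every element of $H$ is $\Sigma_1$-definable over $m_n^\#$ from one fixed parameter.
\end{itemize}
Property (M4) is needed only for Theorem~\ref{th:core}.

Let $\la M_\xi,j_{\xi\theta}\ra$ be an iteration of $m_n^\#$ with increasing critical points $\kappa_\xi$. The maps are $\Sigma_1$-elementary, and fully elementary in the language without $W$, which is the language we normally use. We have $\xi\leq\kappa_\xi$ and $|M_\xi|\leq|\xi|+\aleph_0$. For $\xi<\theta$, the models $M_\xi$ and $M_\theta$ agree below $\kappa_\xi$ and have the same subsets of $\kappa_\xi$. Such a subset $X$ is in the measure applied at stage $\xi$ if and only if $\kappa_\xi\in j_{\xi\theta}(X)$.

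Work in $m_n^\#$ or in one of its iterates. The set of measurable cardinals is $D=D_1\cup\cdots\cup D_n$. We say that the elements of $D_i$ have \emph{degree} $i$ and that the top has degree $n+1$. A cardinal of degree $i$ is a limit of cardinals of each smaller degree, but not of cardinals of degree $i$. For $\lambda\in D_i$, let
$$I_\lambda=\{\alpha\in D_{i-1}^*\mid \sup(D_i\cap\lambda)<\alpha<\lambda\},$$
where $D_0^*=\kappa$. This set contains a club in $\lambda$, so $I_\lambda\in U_\lambda$. \emph{The sets $I_\lambda$ are pairwise disjoint.} Within one degree they lie in disjoint intervals. Across degrees, note that $I_\lambda\subseteq D_{i-1}^*\setminus D_i^*$ and $D_0^*\supseteq D_1^*\supseteq\cdots\supseteq D_n^*$. For $E\subseteq D$, let $I_E=\bigcup_{\lambda\in E}I_\lambda$.

A condition in $\p_{D_i}$ is a pair $(h,F)$ of functions on $D_i$. Here $F(\lambda)\in U_\lambda$, and $h(\lambda)$ is a finite set of ordinals above the elements of $D_i\cap\lambda$ and below $\min F(\lambda)$, empty for all but finitely many $\lambda$. A stronger condition end-extends each $h(\lambda)$ by points of $F(\lambda)$ and shrinks each $F(\lambda)$. In the iteration $\p_{D_n}*\cdots*\dot\p_{D_1}$, each factor is defined in the preceding extension from the filters generated by the $U_\lambda$.

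A definable class forcing is \emph{pretame} if, for every condition $p$ and every definable sequence $\la\cD_a\mid a\in x\ra$ of dense classes indexed by a set, there are $q\leq p$ and a set sequence of subsets $d_a\subseteq\cD_a$ predense below $q$. Over a model as in (M1), a pretame forcing has definable forcing relations, satisfies the truth lemma, preserves $\ZFC^-$, and has the same extensions as any forcing into which it densely embeds (see \cite{HKS}; the first three facts are due to Stanley). These facts pass to all iterates of $m_n^\#$ by elementarity, since they follow from first-order statements about the forcing relations.

In each of our forcings the conditions have \emph{stems}, the stems form a set, and conditions with the same stem are compatible. Such a forcing is pretame: let $d_a$ contain one condition from $\cD_a$ for each stem that occurs in $\cD_a$.

\section{Adding all the Prikry sequences at once}\label{sec:forcing}

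In this section $M$ is $m_n^\#$ or a set-length iterate of it, $\kappa$ is its top, and $E\in M$ is a subset of $D$. Call $A\subseteq\kappa$ \emph{large} (for $E$) if $A\in M$ and $A\cap\lambda\in U_\lambda$ for every $\lambda\in E$. If $\la A_u\ra\in M$ is a family of large sets indexed by some finite subsets $u$ of $\kappa$, then by normality the diagonal intersection
$$\{\beta<\kappa\mid \beta\in A_u\text{ for all indices }u\subseteq\beta\}$$
is large as well.

A \emph{stem} is a finite subset of $I_E$. Let $\q_E$ consist of the pairs $(s,A)$ with $s$ a stem and $A\subseteq I_E$ large, where $(t,B)\leq(s,A)$ if $s\subseteq t\subseteq s\cup A$ and $B\subseteq A$. Any $P\subseteq I_E$, whether or not it is in $M$, determines a filter
$$G_P=\{(s,A)\in\q_E\mid s\subseteq P\subseteq s\cup A\}.$$
Call $P$ \emph{full} if $P\cap I_\lambda$ is infinite for every $\lambda\in E$.

\begin{prop}\label{prop:rank}
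Let $\cD\subseteq\q_E$ be dense and definable over $M$. There is a function $s\mapsto A_s$ in $M$, assigning a large set to every stem, such that $G_P$ meets $\cD$ whenever $P$ is full and $s\subseteq P\subseteq s\cup A_s$ for some stem $s$.
\end{prop}

\begin{proof}
We assign the sets by transfinite recursion in $M$, and verify the conclusion by induction on the stage at which $s$ is treated. At stage $0$, for each stem $s$ occurring in $\cD$, choose $A_s$ with $(s,A_s)\in\cD$. The conclusion is clear for these stems.

At a later stage, we treat each remaining stem $s$ for which there is $\lambda\in E$ with
$$X=\{\alpha\in I_\lambda\mid s\cup\{\alpha\}\text{ was treated earlier}\}\in U_\lambda.$$
Take the least such $\lambda$. Let $B$ consist of the $\beta<\lambda$ that lie in $A_{s\cup\{\alpha\}}$ for $U_\lambda$-almost all $\alpha$. By normality,
$$Y=\{\alpha\in X\mid A_{s\cup\{\alpha\}}\cap\alpha=B\cap\alpha\}\in U_\lambda.$$
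In particular, $B\cap\mu\in U_\mu$ for every $\mu\in E\cap\lambda$. Since $I_\mu$ is disjoint from $I_\lambda$, the set $(B\setminus I_\lambda)\cup Y\cup[\lambda,\kappa)$ is large. Hence so is
$$A_s=\{\beta\in(B\setminus I_\lambda)\cup Y\cup[\lambda,\kappa)\mid \beta\in A_{s\cup\{\alpha\}}\text{ for all }\alpha\in Y\cap\beta\}.$$
Suppose that $P$ is full and $s\subseteq P\subseteq s\cup A_s$. The least element $\alpha$ of $(P\setminus s)\cap I_\lambda$ lies in $Y$. Every other $\beta\in P\setminus s$ lies in $A_{s\cup\{\alpha\}}$. For $\beta>\alpha$ this is part of the definition of $A_s$, and for $\beta<\alpha$ we have $\beta\notin I_\lambda$, so that $\beta\in B\cap\alpha$. Thus the inductive hypothesis applies to $s\cup\{\alpha\}$, and $G_P$ meets $\cD$.

The stems form a set in $M$, so the recursion stops at some ordinal of $M$. Suppose that a stem $s$ is never treated. For every untreated stem $t$, the set
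$$R_t=\{\alpha\in I_E\mid t\cup\{\alpha\}\text{ is untreated}\}$$
is large, since otherwise the recursion would have continued. Let $A$ be the diagonal intersection of the sets $R_{s\cup u}$, indexed by the stems $u$ with $s\cup u$ untreated. Adding points in increasing order, we see that $s\cup u$ is untreated for every finite $u\subseteq A$. So $(s,A)$ has no extension in $\cD$, contradicting density.
\end{proof}

\begin{thm}\label{th:criterion}
The $M$-generic filters for $\q_E$ are exactly the filters $G_P$ such that $P\subseteq I_E$ is full and $P\setminus A$ is finite for every large $A$.
\end{thm}

We call such a set $P$ \emph{generic}.

\begin{proof}
If $G$ is a generic filter and $P$ is the union of its stems, then $P$ has both properties by density. Also $G\subseteq G_P$, so $G=G_P$ by maximality.

Conversely, suppose that $P$ has both properties. Fix a definable dense class $\cD$ and sets $A_s$ as in Proposition~\ref{prop:rank}. For each stem $s$, the set
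$$B_s=\{\beta<\kappa\mid\beta\in A_{s\cup u}\text{ for all stems }u\subseteq\beta\}$$
is large. We have $B_s\subseteq A_s$, and $B_s\setminus(\alpha+1)\subseteq B_{s\cup\{\alpha\}}$ for every $\alpha\in I_E$.

Call the finitely many elements of $P\setminus(s\cup B_s)$ the \emph{exceptions} for $s$. If $\alpha$ is the largest exception for $s$, then by the last inclusion all exceptions for $s\cup\{\alpha\}$ are below $\alpha$. Start with $s=\emptyset$ and keep adding the largest exception to $s$. The added ordinals decrease, so after finitely many steps there are no exceptions. Then $s\subseteq P\subseteq s\cup A_s$, and $G_P$ meets $\cD$.
\end{proof}

It remains to compare $\q_E$ with the forcings named in Theorem~\ref{th:main}.

\begin{prop}\label{prop:product}$\,$
\begin{itemize}
\item[(1)] For $1\leq i\leq n$, the forcings $\q_{D_i\cup\cdots\cup D_n}$ and $\p_{D_n}\times\cdots\times\p_{D_i}$ have the same generic extensions.
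\item[(2)] The product $\p_{D_n}\times\cdots\times\p_{D_1}$ is equivalent to the iteration $\p_{D_n}*\cdots*\dot\p_{D_1}$.
\end{itemize}
\end{prop}

\begin{proof}
For (1), the conditions $(s,A)$ in which each $s\cap I_\lambda$ lies below $\min(A\cap I_\lambda)$ are dense. Setting $h(\lambda)=s\cap I_\lambda$ and $F(\lambda)=A\cap I_\lambda$ maps them isomorphically onto the part of the product below $(\emptyset,\la I_\lambda\ra)$. In the other direction, the conditions $(h,F)$ of the product with $F(\lambda)\subseteq I_\lambda$ for all $\lambda$ are dense, and deleting $h$ maps the cone below $(h,F)$ isomorphically onto the cone below $(\emptyset,F)$.

For (2), by downward induction on $i$ it suffices to show that $\p_{D_n}\times\cdots\times\p_{D_{i+1}}$ forces the ground model $\p_{D_i}$ to be dense in $\dot\p_{D_i}$. This is a first-order statement, so we may assume that $M$ is the countable model $m_n^\#$. By (1), the extension has the form $M[G_Q]$, with $Q$ generic for $\q_E$ and $E=D_{i+1}\cup\cdots\cup D_n$. Let $(h,F)$ be a condition in its version of $\p_{D_i}$, and let $\dot X$ be a $\q_E$-name for
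$$X=\bigcup_{\lambda\in D_i}\bigl(F(\lambda)\cap I_\lambda\bigr).$$

Take any $R$ that is $M$-generic for $\q_{D_i}$. Each $F(\lambda)$ contains a set in $U_\lambda$, so $R\cap X$ is still full, and therefore generic by Theorem~\ref{th:criterion}. So we may assume that $R\subseteq X$. By the same theorem, $Q\cup R$ is generic for $\q_{E\cup D_i}\cong\q_E\times\q_{D_i}$. Hence some $(s,A)\in G_{Q\cup R}$ forces that the part of the generic set in $I_{D_i}$ is contained in $\dot X$. For any $\alpha\in A\cap I_{D_i}$, the set $Q\cup R\cup\{\alpha\}$ is again generic, its filter contains $(s,A)$, and it interprets $\dot X$ as $X$. So $\alpha\in X$. Thus $(h,\la A\cap I_\lambda\mid\lambda\in D_i\ra)$ is a ground model condition below $(h,F)$.
\end{proof}

\section{Iterating the mouse along the clubs}\label{sec:iteration}

For the moment, let $C_1\supseteq\cdots\supseteq C_n$ be arbitrary classes of ordinals, and put $C_0=\Ord$ and $C_{n+1}=\emptyset$. A cardinal of degree $i$ in an iterate of $m_n^\#$ is \emph{misplaced} if it is not in $C_i^*$. In particular, the top is always misplaced. We iterate $M_0=m_n^\#$ through the ordinals by the following rule:
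\begin{quote}
\emph{At stage $\xi$, apply the measure on the least misplaced cardinal of $M_\xi$.}
\end{quote}
Let $\kappa_\xi$ be this cardinal and let $d_\xi$ be its degree.

The cardinal $\kappa_\xi$ is not measurable in $M_{\xi+1}$. Otherwise it would have degree $d_\xi$ there, and by \L o\'s's theorem it would be a limit of cardinals of degree $d_\xi$. Since nothing changes below $\kappa_\xi$, it follows inductively that the critical points increase.

\begin{prop}\label{prop:termination}
If $k\leq n$ and $C_k$ is unbounded, then there are arbitrarily large $\eta$ with $\kappa_\eta=\eta$ and $d_\eta>k$.
\end{prop}

\begin{proof}
Say that an ordinal $\nu$ of $M_\xi$ \emph{settles} if $j_{\xi\zeta}(\nu)<\kappa_\zeta$ at some stage $\zeta\geq\xi$. From that stage on its image is constant. The top never settles. There must be a stage $\xi$ and a non-settling ordinal $\mu$ of $M_\xi$ such that, for all $\zeta\geq\xi$, every ordinal of $M_\zeta$ below $j_{\xi\zeta}(\mu)$ settles. Otherwise, we could pass $\omega$ times to a smaller non-settling ordinal, and obtain an infinite descending sequence in a later model.

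Choose $\eta_0<\eta_1<\cdots$ in $C_k$, with $\eta_0\geq\xi$ as large as desired, so that every ordinal of $M_{\eta_l}$ below $j_{\xi\eta_l}(\mu)$ settles before stage $\eta_{l+1}$ at a value below $\eta_{l+1}$. Let $\eta=\sup_l\eta_l$. As $M_\eta$ is a direct limit, $j_{\xi\eta}(\mu)\leq\eta$. As $\mu$ does not settle, $\eta\leq\kappa_\eta\leq j_{\xi\eta}(\mu)$. So $\kappa_\eta=\eta$. This cardinal is misplaced although it lies in $C_k^*$, so its degree exceeds $k$.
\end{proof}

From now on, $C_1,\ldots,C_n$ are as in Theorem~\ref{th:main}. Stability enters the proof only through the next proposition.

\begin{prop}\label{prop:degree}
Let $1\leq i\leq n+1$. If $\gamma$ is $\Sigma_1$-stable relative to $C_1,\ldots,C_{i-1}$ and $C_i^*\cap\gamma$ is bounded in $\gamma$, then $\gamma$ has degree $i$ in $M_\gamma$.
\end{prop}

\begin{proof}
Fix $\beta<\gamma$ with $C_i^*\cap\gamma\subseteq\beta$. Note that $M_\xi\in H_\gamma$ for all $\xi<\gamma$.

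We first show that $d_\xi\geq i$ for cofinally many $\xi<\gamma$. Replace $C_l$ by $C_l\cap\beta$ for all $l\geq i$. This changes no limit points below $\gamma$, so it does not change the first $\gamma$ steps of the iteration. Given $\xi_0<\gamma$, Proposition~\ref{prop:termination} for $k=i-1$ shows that some initial segment of the modified iteration contains a stage $\xi>\xi_0$ with $d_\xi\geq i$. This assertion is $\Sigma_1$ in $C_1,\ldots,C_{i-1}$, because ultrapowers and direct limits are $\Sigma_1$-definable and the rule uses only bounded quantifiers. Its parameters $m_n^\#$, $\xi_0$, and $C_l\cap\beta$ are in $H_\gamma$. By stability there is such an initial segment in $H_\gamma$, and so such a $\xi$ below $\gamma$.

Return to the original iteration. For $\beta<\xi\leq\gamma$, let $\lambda_\xi$ be the least cardinal of $M_\xi$ above $\beta$ of degree at least $i$. By minimality its degree is exactly $i$. Since $\kappa_\xi>\beta$, we have $j_{\xi\gamma}(\lambda_\xi)=\lambda_\gamma$. For $\xi<\gamma$, the cardinal $\lambda_\xi$ lies between $\beta$ and $\gamma$ and is therefore misplaced. Hence $\xi\leq\kappa_\xi\leq\lambda_\xi$, which gives $\lambda_\gamma\geq\gamma$. Moreover, $\kappa_\xi=\lambda_\xi$ whenever $d_\xi\geq i$. These stages are cofinal in $\gamma$, so every $\nu<\lambda_\gamma$ has the form $j_{\xi\gamma}(\bar\nu)$ with $\xi<\gamma$ and $\bar\nu<\lambda_\xi=\kappa_\xi$. Then $\nu=\bar\nu<\gamma$. Thus $\lambda_\gamma=\gamma$.
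\end{proof}

Let $P=\widehat{C_1}\cup\cdots\cup\widehat{C_n}$. If $\gamma\in\widehat{C_i}$, then Proposition~\ref{prop:degree} shows that $\gamma$ is a misplaced cardinal of degree $i$ in $M_\gamma$. So $\kappa_\gamma=\gamma$ and $d_\gamma=i$. Consequently:
\begin{equation}\tag{$*$}
\text{If $\gamma\in\widehat{C_i}$, $\xi\leq\gamma<\theta$, and $A$ is large for $D_i$ in $M_\xi$, then $\gamma\in j_{\xi\theta}(A)$.}
\end{equation}
Indeed, $j_{\xi\gamma}(A)\cap\gamma$ belongs to the measure applied at stage $\gamma$. Applying $(*)$ with $\xi=0$ to the disjoint sets $I_{D_i}$, we get for every $\theta$ that
\begin{equation}\tag{$**$}
P\cap\theta\cap I_{D_i}^{M_\theta}=\widehat{C_i}\cap\theta.
\end{equation}

Let $Z$ be the class of $\eta$ such that $\kappa_\eta=\eta$ is the top of $M_\eta$. By Proposition~\ref{prop:termination} for $k=n$, this class is unbounded.

\begin{thm}\label{th:stages}
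Let $\eta\in Z$ and $1\leq i\leq n$, and compute $D_i$, $U_\lambda$, and $\q_D$ in $M_\eta$.
\begin{itemize}
\item[(1)] $D_i=\widehat{C_i^*}\cap\eta$.
\item[(2)] $P\cap\eta$ is $M_\eta$-generic for $\q_D$.
\item[(3)] For $\lambda\in D_i$, a subset of $\lambda$ in $M_\eta$ belongs to $U_\lambda$ if and only if it contains a tail of $C_i\cap\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
For (1), let $\lambda\in\widehat{C_i^*}\cap\eta$. By Proposition~\ref{prop:degree}, $\lambda$ has degree $i$ in $M_\lambda$. It is not misplaced, so $\kappa_\lambda>\lambda$, and it keeps this degree in $M_\eta$. Conversely, each $\lambda\in D_i$ is in $C_i^*$, since nothing below the top of $M_\eta$ is misplaced. If $\lambda$ were a limit point of $C_i^*$, it would be a limit of elements of $\widehat{C_i^*}$, hence of cardinals of degree $i$, which is impossible.

For (2), we apply Theorem~\ref{th:criterion}. By $(**)$, $P\cap\eta\subseteq I_D$. If $\lambda\in D_i$, then by (1) a tail of $C_i\cap\lambda$ lies in $\widehat{C_i}$, and so by $(**)$ a tail of it lies in $P\cap I_\lambda$. Thus $P\cap\eta$ is full.

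Suppose that $A$ is large for $D$ in $M_\eta$ and $(P\cap\eta)\setminus A$ is infinite. Then $P\setminus A$ is unbounded in some limit ordinal $\theta\leq\eta$. If $\theta$ is a misplaced cardinal of some degree $l\leq n$ in $M_\theta$, let $J=I_\theta^{M_\theta}$. Otherwise let $J=\emptyset$. In either case $P\cap J$ is bounded in $\theta$, because in the first case $P\cap J\subseteq C_l$ by $(**)$, while $\theta\notin C_l^*$. With $\kappa$ the top of $M_\theta$, let
$$B=(A\cap\theta)\cup J\cup[\theta,\kappa).$$
Since $\theta\leq\kappa_\theta$, this set is in $M_\theta$. It is large there. Measurable cardinals below $\kappa_\theta$ have the same measures in $M_\theta$ as in $M_\eta$, those above $\theta$ have a tail contained in $B$, and $J$ covers the only other possibility, $\theta=\kappa_\theta$. As $\theta$ is a limit, $B$ is the image of a large set of some $M_\xi$ with $\xi<\theta$. By $(*)$, $P\cap[\xi,\theta)\subseteq A\cup J$. So $P\setminus A$ is bounded in $\theta$, a contradiction.

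For (3), if $X\in U_\lambda$, then $X\cup(\eta\setminus I_\lambda)$ is large. So $X$ contains all but finitely many points of $P\cap I_\lambda$, and hence a tail of $C_i\cap\lambda$. The converse follows by taking complements.
\end{proof}

\section{The models $L[C_1,\ldots,C_n]$ as forcing extensions}\label{sec:main}

We now pass to the direct limit. Write $L[\vec C]$ for $L[C_1,\ldots,C_n]$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M$ be the direct limit of the iteration, with limit maps $j_{\eta\infty}$. For $\eta<\theta$ in $Z$, the map $j_{\eta\theta}$ has critical point $\eta$ and sends it to $\theta$. So the top of $M$ is $\Ord$, and the truncation of $M$ is $N=\bigcup_{\eta\in Z}V_\eta^{M_\eta}$. Part (1) follows from Theorem~\ref{th:stages}(1).

For $\eta\in Z$, let $G_\eta$ be the $M_\eta$-generic filter for $\q_D$ given by $P\cap\eta$. Suppose that $(s,A)\in G_\eta$ and $\eta<\theta\in Z$. Then $j_{\eta\theta}(s)=s$ and $j_{\eta\theta}(A)\cap\eta=A$, while $P\cap[\eta,\theta)\subseteq j_{\eta\theta}(A)$ by $(*)$. Thus $j_{\eta\theta}$ maps $G_\eta$ into $G_\theta$, and therefore lifts to an elementary embedding
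$$M_\eta[G_\eta]\to M_\theta[G_\theta],\qquad \tau_{G_\eta}\mapsto j_{\eta\theta}(\tau)_{G_\theta}.$$

Let $G=\bigcup_{\eta\in Z}j_{\eta\infty}[G_\eta]$. This filter is $M$-generic for $\q_D^M$, since the definition of a dense class pulls back to some $M_\eta$, where $G_\eta$ meets the class it defines. Every name in $M$ also comes from some $M_\eta$. So $M[G]$, the structure of names modulo $G$, is the direct limit of the models $M_\eta[G_\eta]$. The union of the stems in $G$ is $P$, and by $(**)$ the club $C_i$ is the closure of $P\cap I_{D_i}$. Hence $M[G]=M[C_1,\ldots,C_n]$. Part (2) now follows from Proposition~\ref{prop:product}, which passes to $M$ by elementarity.

For (3), let $T$ be the class of pairs $(\lambda,X)$ such that, for some $i$, $\lambda\in\widehat{C_i^*}$ and $X\subseteq\lambda$ contains a tail of $C_i\cap\lambda$. By (M1), $N=L[\vec U^M]$, and by Theorem~\ref{th:stages}(3), $\vec U^M=T\cap N$. So $N=L[T]$, and this construction can be carried out in $L[\vec C]$. For $\eta\in Z$, the models $M_\eta$ and $N$ have the same subsets of $\eta$, so the universe of $M_\eta$ is $(H_{\eta^+})^N$. It follows that $M_\eta[G_\eta]$ can be formed in $L[\vec C]$. Since each $C_i\cap\eta$ belongs to $M_\eta[G_\eta]$, we obtain
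$$L_\eta[\vec C]\subseteq M_\eta[G_\eta]\subseteq L[\vec C].$$
The lifted maps out of $M_\eta[G_\eta]$ fix the bounded subsets of $\eta$. Therefore the bounded subsets of $\Ord$ in $M[G]$ are exactly the sets of ordinals in $L[\vec C]$.

By pretameness, $M[G]\models\ZFC^-$. It has no cardinal above $\Ord$, since each of its sets is enumerated by a set of names from $M$. Each $\eta\in Z$ is regular in $M_\eta[G_\eta]$, being the critical point of the lifted maps, so $\Ord$ is regular in $M[G]$. For every ordinal $\alpha$, some set of ordinals in $L[\vec C]$ codes a list of all subsets of $\alpha$ in $L[\vec C]$. This code is in $M[G]$, where it shows that the power set of $\alpha$ exists and has size less than $\Ord$. Thus $M[G]\models\ZFC^-_I$ with largest cardinal $\Ord$. Finally, the truncation of $M[G]$ and $L[\vec C]$ are transitive models of $\ZFC$ with the same sets of ordinals, so they are equal.
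\end{proof}

\section{Mice in the stable core}\label{sec:core}

We first check that the stable core defines enough clubs. These are the clubs used in \cite{FGM}.

\begin{prop}\label{prop:clubs}
Every class club definable in $V$ without parameters contains a club of uncountable cardinals that is definable without parameters both in $V$ and in the stable core.
\end{prop}

\begin{proof}
For $k\geq1$, let $\Gamma_k$ be the club of uncountable strong limit cardinals $\alpha$ with $H_\alpha\prec_{\Sigma_k}V$. A $\Sigma_k$-definable club is unbounded in each $\alpha\in\Gamma_k$, and so contains $\Gamma_k$. It therefore suffices to define each $\Gamma_k$ from $S$.

If $\alpha\in\Gamma_k$, then $H_\alpha$ satisfies $\Sigma_k$-collection, because the existence of a function choosing witnesses is a true $\Sigma_k$-statement. Hence $\Gamma_1$ consists of the $\alpha>\omega$ such that $(1,\alpha,\beta)\in S$ for some $\beta$. Next, $\alpha\in\Gamma_{k+1}$ if and only if $\alpha>\omega$ and $(k+1,\alpha,\beta)\in S$ for unboundedly many $\beta\in\Gamma_k$. For the forward direction, take $\beta\in\Gamma_{k+1}$. For the backward direction, note that a $\Sigma_{k+1}$-statement with parameters in $H_\alpha$ has the same truth value in $V$ as in $H_\beta$ for all sufficiently large $\beta\in\Gamma_k$.
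\end{proof}

One further club now lets us read off the top measure. Recovering a mouse from a tail filter and a hull in this way goes back to Kunen, and is used in \cite{KMV} and \cite[Section 4]{FGM}.

\begin{proof}[Proof of Theorem~\ref{th:core}]
The cardinals that are $\Sigma_1$-stable relative to finitely many definable classes form a definable club. So Proposition~\ref{prop:clubs}, applied $n+1$ times, gives clubs $C_1,\ldots,C_n$ as in Theorem~\ref{th:main} and a club $C$ of cardinals $\Sigma_1$-stable relative to $C_1,\ldots,C_n$, all definable in the stable core. Iterate $m_n^\#$ along $C_1,\ldots,C_n$.

Let $\gamma_0<\gamma_1<\cdots$ be the first $\omega$ elements of $C$, and let $\gamma\in C$ be their supremum. By Proposition~\ref{prop:degree} for $i=n+1$, all of these cardinals are in $Z$. Every $X\subseteq\gamma$ in $M_\gamma$ is in the range of $j_{\gamma_l\gamma}$ for all large $l$. So $X$ belongs to the top measure of $M_\gamma$ if and only if it contains all but finitely many $\gamma_l$. We saw in Section~\ref{sec:main} that the rest of the structure $M_\gamma$ is in $L[\vec C]\subseteq L[S]$. Hence $M_\gamma$, including its top measure, is in $L[S]$. If $p$ is the parameter from (M4), then $m_n^\#$ is the transitive collapse of the substructure of elements $\Sigma_1$-definable over $M_\gamma$ from $j_{0\gamma}(p)$. Thus $m_n^\#\in L[S]$.
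\end{proof}

\section{Open Questions}

The last question in the preprint version of \cite{FGM} concerns $\omega$-many clubs. Our argument covers this case, with $\q_D$ as the forcing. Suppose that $\la C_i\mid 1\leq i<\omega\ra$ is given as a single predicate and satisfies the hypotheses of Theorem~\ref{th:main} for each $i$. Use the least active mouse whose top is a limit of $i$-measurable cardinals for every $i$, assuming that it exists. Its measurable cardinals all have finite degree, and we give the top degree $\omega$ and set $C_\omega=\emptyset$. To see that $Z$ is unbounded, choose the $\eta_l$ of Proposition~\ref{prop:termination} in $\bigcap_{i<\omega}C_i$. In Proposition~\ref{prop:degree}, use $\la C_l\cap\beta\mid i\leq l<\omega\ra\in H_\gamma$ as a single parameter. Theorems~\ref{th:criterion} and~\ref{th:stages} and the analysis of $M[G]$ in Section~\ref{sec:main} are unchanged, so $L[\vec C]$ is again a hyperclass-forcing extension of a truncated iterate.

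For much longer sequences, the degrees are ordinals that the iteration maps can move, and we have not treated that situation.

\begin{question}
Does Theorem~\ref{th:main} extend to $\Ord$-many clubs, with a machete mouse of \cite{HTW} in place of $m_n^\#$?
\end{question}

\end{document}
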